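\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ot}{\widetilde\Omega}
\newcommand{\e}{\varepsilon}

\title{On the range of validity of Braak's counting rules\\ for the spectrum of the quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The quantum Rabi Hamiltonian, with coupling $g$ and level splitting $2\Delta$, has simple discrete spectrum in each parity sector. Braak conjectured that, after a shift by $g^2$, each interval between consecutive non-negative integers holds at most two eigenvalues, and that two adjacent intervals together hold between one and three. These rules were recently found not to be universal. In this paper we determine where they hold and how badly they can fail. For large $\Delta$ the conjecture is true when $g^2/\Delta$ lies below the root $\approx0.986$ of $\beta K(\beta)=\pi$, false between this root and $(\log\Delta)^2/2\pi^2$, and true again beyond. Both boundaries are asymptotically sharp. The largest number of eigenvalues in one interval is $\frac1{2\pi}\log\Delta+O(1)$. The proofs rest on a Pr\"ufer transformation, which also yields a Weyl law with remainder less than $5$ for all parameters and all intervals of non-negative shifted energy.
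\end{abstract}

\section{Introduction}

The quantum Rabi model describes a two-level atom coupled to one mode of the radiation field. With the frequency of the mode as the unit of energy, its Hamiltonian is
\[
a^\dagger a+g\,\sigma_x(a+a^\dagger)+\Delta\,\sigma_z,\qquad g>0,\quad\Delta>0 .
\]
It commutes with a parity operator, and its restrictions to the two parity sectors are unitarily equivalent to
\begin{equation}\label{H}
H_\pm=a^\dagger a+g(a+a^\dagger)\pm\Delta U,\qquad U:=(-1)^{a^\dagger a}.
\end{equation}
Let $x_0^\pm<x_1^\pm<\cdots$ be the eigenvalues of $H_\pm+g^2$, which we call \emph{levels}. Let $\nu_n=\nu_n^\pm$ be the number of levels in $[n,n+1)$.

In 2011 Braak \cite{Braak} expressed the spectrum through the zeros of two functions with poles at the non-negative integers. The pole structure led him to the counting rules now known as Braak's conjecture, or the $G$-conjecture. In the form given in \cite{BNRW,Lanuza}, they say that for each parity and each integer $n\ge0$,
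\[
(\mathrm R_0)\quad \nu_n+\nu_{n+1}\ge1,\qquad
(\mathrm R_1)\quad \nu_n\le2,\qquad
(\mathrm R_2)\quad \nu_n+\nu_{n+1}\le3 .
\]

For fixed $g$ and $\Delta$, the rules hold for all large $n$ because $x_k^\pm=k+o(1)$. Rudnick \cite{Rudnick} used the three-term asymptotics of Boutet de Monvel and Zielinski \cite{BZ} to find the exact pattern for a set of $n$ of density one. Lanuza \cite{Lanuza} recast the rules as inequalities between eigenvalues and proved them in restricted parameter ranges. The work closest to ours is the recent paper of Batchelor and Li \cite{BL}. They show that the rules are not universally valid, and that they are restored above an explicit sufficient threshold. The mechanism of failure is physical: for $2g^2>\Delta$ the semiclassical level density has a logarithmic singularity at the energy $-\Delta$, the excited-state quantum phase transition of Puebla, Hwang and Plenio \cite{PHP}.

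Two questions remain. For which $(g,\Delta)$ is Braak's conjecture true? And what replaces the number $2$ in $(\mathrm R_1)$ when it is not? To our knowledge neither has been answered. They concern individual levels in windows of fixed length, including windows that contain the singular energy. Moreover, one boundary of the region of failure turns out to lie where $g^2/\Delta$ is unbounded. So estimates are needed that are uniform in all parameters at once.

Our method comes from a different subject. Kapengut, Kiessling, Ling and Tahvildar-Zadeh \cite{KKLT}, building on \cite{KT}, classified the Dirac spectrum of general-relativistic hydrogenic ions by means of a Pr\"ufer transformation. They obtain a flow on a compact cylinder, identify eigenfunctions with orbits that join two saddles, and control the winding of these orbits with barriers. In Bargmann's representation the Rabi problem is a $2\times2$ system in a complex variable. We apply the Pr\"ufer transformation to it twice. On the imaginary axis it gives the phase equation of a radial Dirac operator, whose winding counts all levels. On the real segment between the two singular points it gives a flow on a compact cylinder, whose winding counts the levels below an integer.

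\subsection{Informal statement of the results}

Theorem \ref{main} answers the first question asymptotically as $\Delta\to\infty$, and the second up to an additive constant. With $K$ the complete elliptic integral of the first kind, the conjecture fails in the window
\[
\beta_2<\frac{g^2}{\Delta}<\frac{(\log\Delta)^2}{2\pi^2},\qquad \beta_2K(\beta_2)=\pi,
\]
and holds on both sides of it, up to a relative error $o(1)$ in the two endpoints. Rule $(\mathrm R_1)$ alone fails in a narrower window, which we also determine. The maximum of $\nu_n$ over $g$ and $n$ is $\frac1{2\pi}\log\Delta+O(1)$. The number of levels in any interval of $[0,\infty)$ differs by less than $5$ from the integral of an explicit density.

We claim no priority for the qualitative facts that our proofs recover on the way: the failure of the rules for some parameters, their validity at high energy, and the lower rule $(\mathrm R_0)$.

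\subsection{Plan of the paper}

Section \ref{s2} contains all proofs. After fixing the setting and the notation, we construct the counting phase in section \ref{sP} and study the flow on the cylinder in section \ref{sC}. Section \ref{sW} compares the phase with the explicit density, and section \ref{sM} leads up to Theorem \ref{main}. Section \ref{s3} gives some numerical values, and section \ref{s4} a summary and some open problems.

\section{The levels of the Rabi Hamiltonian}\label{s2}

\subsection{The standard facts that we use}

Put $b:=a+g$ and $N:=b^\dagger b$, so that $H_\pm+g^2=N\pm\Delta U$. This is a bounded perturbation of a displaced oscillator, and it is a Jacobi matrix with nonzero off-diagonal entries. Hence the levels are simple, they are real-analytic in $\Delta$, and $x_k^\pm=k$ at $\Delta=0$.

In Bargmann's space of entire functions one has $a=d/dz$, $a^\dagger=z$ and $(U\psi)(z)=\psi(-z)$. The normalized eigenvectors $e_0,e_1,\dots$ of $N$ are multiples of $(z+g)^je^{-gz}$. As in \cite{Braak}, if $\psi$ is an eigenfunction of $H_\pm$ with level $x$, then $(u,v):=(\pm\psi(z),\psi(-z))$ solves
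\begin{equation}\label{sys}
(g+z)u'=(x-g^2-gz)u-\Delta v,\qquad (g-z)v'=(g^2-gz-x)v+\Delta u .
\end{equation}
We consider \eqref{sys} for every real $x$, in the closed first quadrant with the point $g$ removed. Let $Y_\pm$ be the solution with $(u,v)(0)=(\pm1,1)$. At a level of $H_\pm$ the solution $Y_\pm$ is entire, and therefore real on the whole real axis.

The coefficient matrix of \eqref{sys} is $\operatorname{diag}(-g,g)+A_1/z+O(z^{-2})$, and both diagonal entries of $A_1$ equal $x$. Since the leading matrix has distinct eigenvalues, in any sector of opening less than $\pi$ there is a fundamental matrix $(I+O(1/z))\,z^x\operatorname{diag}(e^{-gz},e^{gz})$; see \cite[Thm.~12.3]{Wasow}. Consequently, for every solution $Y=(u,v)$ the limit
\begin{equation}\label{C}
C(Y):=\lim_{z\to\infty}e^{-gz}z^{-x}v(z)
\end{equation}
exists uniformly in the closed first quadrant. In particular, it is the same along the real and the imaginary axis.

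\subsection{Variables and parameters}

Throughout, $\log_+:=\max(\log,0)$ and
\[
\lambda:=x+\tfrac12,\qquad \beta:=g^2/\Delta,\qquad \lambda_*:=g^2-\Delta .
\]
For $r\ge0$ we put
\[
y:=\cosh r,\qquad p:=g^2y-\lambda/y .
\]

Suppose that $0<\lambda\le g^2+\Delta$. Then $p$ is increasing and $p\ge-\Delta$. Let $\eta$ be the positive root of $g^2\eta^2-\Delta\eta=\lambda$, and let $\bar\eta:=\eta-1/\beta\in(0,\eta)$. We have
\begin{equation}\label{fact}
p\mp\Delta=\frac{g^2(y\mp\eta)(y\pm\bar\eta)}{y},\qquad
\lambda-\lambda_*=(\eta-1)\big(g^2(\eta+1)-\Delta\big),
\end{equation}
\begin{equation}\label{dp}
g^2\le \frac{dp}{dy}\le2g^2\quad\text{wherever }p\ge0 .
\end{equation}
Define $r_0\ge0$ by $y_0:=\cosh r_0=\max(1,\eta)$, so that $p>\Delta$ for $r>r_0$. There we put $\kappa:=\sqrt{p^2-\Delta^2}$. The role of the semiclassical level density is played by
\begin{equation}\label{D}
\D(\lambda):=\frac12+\frac1\pi\int_{r_0}^\infty\frac p\kappa\,\frac{dr}y\quad(0<\lambda\le g^2+\Delta),
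\qquad \D(\lambda):=1\quad(\lambda>g^2+\Delta).
\end{equation}
It is finite except at $\lambda=\lambda_*$. Note that $\int_0^\infty dr/y=\pi/2$.

\subsection{The Pr\"ufer transformation on the imaginary axis}\label{sP}

The system \eqref{sys} is real and is invariant under $(u,v)(z)\mapsto(v,u)(-z)$. Hence $Y_\pm$ satisfies $u=\pm\bar v$ on the imaginary axis. Put $z=ig\sinh r$ and $\alpha:=\arctan\sinh r$. Then
\[
\frac{dv}{dr}=i\big(g^2y-xe^{i\alpha}\big)v\pm i\Delta e^{i\alpha}\bar v .
\]
Let $\Omega_+(0):=0$ and $\Omega_-(0):=\pi$. For either sign, define $\Omega=\Omega_\pm$ and $R>0$ by $\Omega-\Omega(0)=2\arg v-\alpha$ and $|v|=\mathrm{const}\cdot y^xR$. With a prime now denoting $d/dr$, we obtain
\begin{equation}\label{pruefer}
\Omega'=2(p+\Delta\cos\Omega),\qquad R'=\Delta R\sin\Omega .
\end{equation}
Equivalently, $X:=R\cos\frac\Omega2$ and $Z:=R\sin\frac\Omega2$ satisfy
\begin{equation}\label{XZ}
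X'=-(p-\Delta)Z,\qquad Z'=(p+\Delta)X .
\end{equation}

For large $r$ we have $(p^{-1}\sin\Omega)'=2\cos\Omega+O(e^{-r})$ and $(p^{-1}\cos\Omega)'=-2\sin\Omega+O(e^{-r})$. So the integrals $\int^\infty\cos\Omega\,dr$ and $\int^\infty\sin\Omega\,dr$ converge, uniformly for bounded $x$ and $\Delta$ and all initial angles. We may therefore normalize $R(\infty)=1$ and define the \emph{counting phase}
\begin{equation}\label{F}
F_\pm(x):=\frac x2-\frac14-\frac1{2\pi}\lim_{r\to\infty}\big(\Omega_\pm(r)-\Omega_\pm(0)-2g^2\sinh r\big).
\end{equation}
It is continuous in $x\in\mathbb R$ and $\Delta\ge0$, and $F_\pm(x)=x$ at $\Delta=0$. Evaluating \eqref{C} on the imaginary axis gives
\begin{equation}\label{CF}
C(Y_\pm)=|C(Y_\pm)|\,e^{-i\pi F_\pm(x)}\ne0 .
\end{equation}

\begin{prop}\label{phase}
We have $F_\pm(x_k^\pm)=k$ for all $k\ge0$, and
\begin{equation}\label{Fprime}
\frac{dF_\pm}{dx}=\frac12+\frac1\pi\int_0^\infty R^2\,\frac{dr}y>\frac12 .
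\end{equation}
Moreover, $|F_+-F_-|<\frac12$ and $F_\pm(0)>-\frac12$.
\end{prop}

\begin{proof}
At a level, $C(Y_\pm)$ is real, as one sees along the real axis. By \eqref{CF}, $F_\pm(x_k^\pm)$ is an integer. It is continuous in $\Delta$ and equals $k$ at $\Delta=0$.

Differentiating \eqref{pruefer} gives $(R^2\partial_\lambda\Omega)'=-2R^2/y$. Since $R$ converges locally uniformly in $\lambda$, this proves \eqref{Fprime}.

The derivative of $\Omega(r)$ with respect to $\Omega(0)$ is $R(0)^2/R(r)^2$, which is bounded below by a positive constant. The solutions that start at $0$, $\pi$ and $2\pi$ thus stay a positive distance apart. So $\lim(\Omega_--\Omega_+)\in(0,2\pi)$, which means $|F_+-F_-|<\frac12$.

Finally, $x_0^-\le-\Delta\langle e_0,Ue_0\rangle=-\Delta e^{-2g^2}<0$. Hence $F_-(0)>0$ and $F_+(0)>-\frac12$.
\end{proof}

It follows that for $x\ge0$
\begin{equation}\label{count}
\#\{k:\ x_k^\pm<x\}=\lceil F_\pm(x)\rceil ,
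\end{equation}
and that $x$ is a level if and only if $F_\pm(x)$ is an integer.

\begin{rem}\label{gap}
By \eqref{Fprime}, $F_\pm(x+2)-F_\pm(x)>1$. So $(\mathrm R_0)$ always holds, and consecutive levels differ by less than $2$, in agreement with the numerical observation in \cite{BNRW}. $\square$
\end{rem}

\subsection{The flow on a compact cylinder}\label{sC}

In this section $\lambda>0$. On the segment $(-g,g)$ put $z=g\cos\varphi=-g\tanh\tau$, so that $\sin\varphi=1/\cosh\tau$. For a real solution of \eqref{sys} define $\Theta$ by $\tan\frac\Theta2=\frac uv\cot\frac\varphi2$. With a dot denoting $d/d\tau$, we find
\begin{equation}\label{cyl}
\dot\varphi=\sin\varphi,\qquad \dot\Theta=2q-2\xi\sin\Theta,\qquad
q:=\Delta\sin\varphi,\quad \xi:=\lambda-g^2\sin^2\varphi .
\end{equation}
This is a smooth flow on the cylinder $[0,\pi]\times\mathbb S^1$. It has saddles at $(0,0)$ and $(\pi,\pi)$, and nodes at $(0,\pi)$ and $(\pi,0)$.

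The unstable manifold of $(0,0)$ corresponds to the Frobenius solution $Y_*$ at $z=g$, for which
\[
v=(g-z)^x\big(1+O(g-z)\big),\qquad u=\frac{\Delta\,(g-z)^{x+1}}{2g(x+1)}\big(1+O(g-z)\big).
\]
Along it, $\Theta$ and its derivatives in $\lambda$ and $\Delta$ are $O(e^\tau)$ as $\tau\to-\infty$. Let $\omega=\omega(\lambda,\Delta)$ be the value of the lifted angle $\Theta$ on this orbit at $\tau=0$. The flow is symmetric under $(\varphi,\Theta,\tau)\mapsto(\pi-\varphi,\pi-\Theta,-\tau)$. So the orbit joins the two saddles with winding number $m$ exactly when $\omega=\frac\pi2+m\pi$.

Let $P(\tau):=\exp\big(2\int_0^\tau\xi\cos\Theta\big)$, which is $O(e^{2\lambda\tau})$ as $\tau\to-\infty$. The variational equation of \eqref{cyl} gives
\begin{equation}\label{var}
\partial_\Delta\omega=2\int_{-\infty}^0P\sin\varphi\,d\tau>0,\qquad
\partial_\lambda\omega=-2\int_{-\infty}^0P\sin\Theta\,d\tau .
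\end{equation}
Also $\omega=0$ at $\Delta=0$, and \eqref{cyl} shows that $\omega\to\infty$ as $\Delta\to\infty$.

The next lemma links the two Pr\"ufer angles.

\begin{lem}\label{conn}
The following number is real and positive:
\[
\cos\big(\tfrac\omega2-\tfrac\pi4\big)\,|C(Y_+)|\,e^{-i\pi(F_+(x)-x)}
+\cos\big(\tfrac\omega2+\tfrac\pi4\big)\,|C(Y_-)|\,e^{-i\pi(F_-(x)-x)} .
\]
\end{lem}

\begin{proof}
The vector $Y_*(0)$ is a positive multiple of $(\sin\frac\omega2,\cos\frac\omega2)$. Hence $Y_*$ is a positive multiple of $\cos(\frac\omega2-\frac\pi4)Y_++\cos(\frac\omega2+\frac\pi4)Y_-$. By \eqref{CF}, it suffices to prove $e^{i\pi x}C(Y_*)>0$.

Continue $Y_*$ above the point $g$. Then $(u,v):=e^{i\pi x}Y_*$ is real on $(g,\infty)$, with $u<0<v$ near $g$. By \eqref{sys},
\[
\tfrac d{dz}\big(e^{gz}(z+g)^{-x}u\big)=-\Delta e^{gz}(z+g)^{-x-1}v,\qquad
\tfrac d{dz}\big(e^{-gz}(z-g)^{-x}v\big)=-\Delta e^{-gz}(z-g)^{-x-1}u .
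\]
So the signs persist, and $e^{-gz}(z-g)^{-x}v$ is positive and increasing. Its limit is $e^{i\pi x}C(Y_*)$.
\end{proof}

\begin{prop}\label{high}
If $\lambda\ge g^2+\Delta$, then $\omega<\frac\pi2$. Whenever $\omega<\frac\pi2$, the two numbers $F_\pm(x)-x$ lie in $(-\frac12,\frac12)$, and they either have opposite signs or both vanish.
\end{prop}

\begin{proof}
On the line $\Theta=\frac\pi2$ we have $\dot\Theta=2(\Delta\sin\varphi+g^2\sin^2\varphi-\lambda)$. This is $\le0$ if $\lambda\ge g^2+\Delta$. The line is then an upper barrier, and by uniqueness of solutions it cannot be reached from below.

If $0<\omega<\frac\pi2$, both cosines in Lemma \ref{conn} are positive. The two angles $\pi(F_\pm-x)$ differ by less than $\frac\pi2$. So some multiple of $2\pi$ lies strictly between them, or equals both. By \eqref{var} this remains true as $\Delta$ decreases to $0$. By continuity the multiple does not change, and so it is $0$.
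\end{proof}

A level at an integer is either of the polynomial type found by Judd \cite{Judd}, or of the second exceptional type described in \cite{MPS}. We now show that only the second type occurs below $g^2+\Delta$, and that it corresponds to an orbit joining the saddles.

\begin{lem}\label{judd}
Let $n$ be an integer with $0\le n<g^2+\Delta$, and suppose that $x_k^\pm=n$. Then $Y_\pm$ is a multiple of $Y_*$, and $\partial_\Delta x_k^\pm<0$.
\end{lem}

\begin{proof}
Let $\psi$ be the normalized eigenfunction and $h:=\pm U\psi$. Put $\hat b:=b-2g$ and $\hat N:=\hat b^\dagger\hat b=UNU$. Then
\[
(N-n)\psi=-\Delta h,\qquad (\hat N-n)h=-\Delta\psi .
\]
In the basis $e_j$, the first equation gives $h_n=0$ and $\psi_j=\Delta h_j/(n-j)$ for $j<n$. Let $f:=\sum_{j<n}h_je_j$. Since $\hat N$ is tridiagonal and $h_n=0$, the inner product of the second equation with $f$ reads
\[
\|\hat bf\|^2-n\|f\|^2+\Delta^2\langle f,(n-N)^{-1}f\rangle=0 .
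\]
Suppose $f\ne0$, and rescale it so that $\|f\|=1$. Put $\sigma:=\|bf\|<\sqrt n$ and $\hat\sigma:=\|\hat bf\|$. The triangle inequality gives $\sigma+\hat\sigma\ge2g$. Jensen's inequality gives $\langle f,(n-N)^{-1}f\rangle\ge(n-\sigma^2)^{-1}$. Hence $\Delta^2\le(n-\sigma^2)(n-\hat\sigma^2)$, where both factors are positive, and so
\[
\Delta\le n-\tfrac12(\sigma^2+\hat\sigma^2)\le n-g^2 .
\]
This contradicts the hypothesis. Thus $h_j=0$ for $j\le n$, and $\psi_j=0$ for $j<n$.

For $Y_\pm$ this means that $u=O((g-z)^{n+1})$ and $v=O((g-z)^n)$. Its Wronskian with $Y_*$ is therefore $O((g-z)^{2n+1})$. Every Wronskian of \eqref{sys} is a multiple of $(g^2-z^2)^n$, so this one vanishes.

Finally, $\Delta\,\partial_\Delta x_k^\pm=\pm\Delta\langle\psi,U\psi\rangle=n-\langle\psi,N\psi\rangle$. This is negative, because $\psi$ has no components below $e_n$, and $h\ne0$ shows that $\psi$ is not a multiple of $e_n$.
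\end{proof}

\begin{prop}\label{wind}
For an integer $n\ge0$ let $c_n^\pm:=\#\{k:x_k^\pm<n\}-n$. If $n\ge g^2+\Delta$, then $c_n^\pm\in\{0,1\}$. If $n<g^2+\Delta$, then
\[
c_n^\pm=\Big\lceil\frac{\omega(n+\frac12,\Delta)}{2\pi}\mp\frac14\Big\rceil\ \ge0 .
\]
\end{prop}

\begin{proof}
The first statement follows from \eqref{count} and Proposition \ref{high}.

For the second, let $\Delta$ increase from $\Delta_0:=\max(0,n-g^2)$. For $\Delta>\Delta_0$, the integer $n$ is a level of $H_\pm$ if and only if $\omega\in\pm\frac\pi2+2\pi\Z$. Here ``only if'' is Lemma \ref{judd}, and ``if'' holds because Lemma \ref{conn} then makes $F_\pm(n)$ an integer. At each such value of $\Delta$ one level crosses $n$ downward, so $c_n^\pm$ increases by one immediately afterwards. Since $\omega$ is strictly increasing, the asserted formula has the same jumps.

It remains to check the initial values. At $\Delta_0$ we have $\omega<\frac\pi2$. Let $\Delta_1>\Delta_0$ be the value at which $\omega=\frac\pi2$. On $(\Delta_0,\Delta_1)$ the numbers $F_\pm(n)-n$ are nonzero, lie in $(-\frac12,\frac12)$, and have opposite signs. At $\Delta_1$ the number $F_+(n)$ is an integer, hence equal to $n$, and $x_n^+$ crosses $n$ downward. So $F_+(n)<n<F_-(n)$ on $(\Delta_0,\Delta_1)$. Thus $c_n^+=0$ and $c_n^-=1$ there, as the formula says.
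\end{proof}

The upper rules now reduce to a bound on the speed of winding. The integration by parts in the next proof is the one that Klaus and Shaw \cite{KS} use for Zakharov--Shabat systems.

\begin{prop}\label{cone}
If $\lambda\ge g^2-\Delta/4$, then $\partial_\lambda\omega\le5\pi/6$. Consequently $(\mathrm R_1)$ and $(\mathrm R_2)$ hold at every $n\ge0$ with $n+\frac12\ge g^2-\Delta/4$.
\end{prop}

\begin{proof}
Let $\tau\le0$ and $\chi:=-\xi/q=(g^2\sin\varphi-\lambda/\sin\varphi)/\Delta$. This function is increasing, and $\chi\le\frac14\sin\varphi$. The function $B:=P(1-\cos\Theta)$ satisfies $\dot B=2qP\sin\Theta-2\xi B$. Hence
\[
P\sin\Theta=\frac d{d\tau}\Big(\frac B{2q}\Big)+\frac{\dot q}{2q^2}B-\chi B .
\]
Since $\dot q\ge0$, $0\le B\le2P$ and $B/q\to0$ at $-\infty$, formula \eqref{var} gives $\partial_\lambda\omega\le4\int_{\{\chi>0\}}\chi P\,d\tau$. On the interval where $\chi>0$,
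\[
\frac d{d\tau}\,\frac{P(1+\chi\sin\Theta)}{1-\chi}=\frac{\dot\chi\,P(1+\sin\Theta)}{(1-\chi)^2}\ge0 .
\]
There $P$ is at most the differentiated quantity, whose value at $\tau=0$ is at most $\frac53$. Therefore $\partial_\lambda\omega\le4\cdot\frac14\cdot\frac53\int_{-\infty}^0\sin\varphi\,d\tau=\frac{5\pi}6$.

For $j=1,2$, rule $(\mathrm R_j)$ at $n$ says that $c_{n+j}^\pm-c_n^\pm\le1$. If $n+j\ge g^2+\Delta$, this holds because $c^\pm_{n+j}\le1$ and $c_n^\pm\ge0$. Otherwise the formula of Proposition \ref{wind} applies to both terms, and $\omega$ increases by less than $2\pi$ between them.
\end{proof}

\subsection{Comparison of the phase with the density}\label{sW}

In this section $0<\lambda\le g^2+\Delta$, and we omit the sign $\pm$. On $[0,r_0]$ we have $|p|\le\Delta$ if $r_0>0$. The lines $\Omega=0$ and $\Omega=\pi$ are then barriers for \eqref{pruefer}, and the first is a barrier for all $r$. Thus
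\begin{equation}\label{strip}
0\le\Omega\le\pi\ \text{ on }[0,r_0],\qquad \Omega\ge0\ \text{ on }[0,\infty).
\end{equation}

For $r>r_0$ we use the Liouville--Green form of the Pr\"ufer variables. Put
\[
s:=\int_{r_0}^r\kappa\,dr,\qquad \e:=\frac{\Delta p'}{\kappa^3},\qquad
A\cos\tfrac{\Ot}2:=\sqrt{\tfrac{p+\Delta}\kappa}\,X,\qquad
A\sin\tfrac{\Ot}2:=\sqrt{\tfrac{p-\Delta}\kappa}\,Z ,
\]
with $A>0$ and $|\Ot-\Omega|<\pi$. Then $\Ot-\Omega\to0$ and $A\to1$ as $r\to\infty$. From \eqref{XZ},
\begin{equation}\label{LG}
\frac{d\Ot}{ds}=2+\e\sin\Ot,\qquad
\frac{dA^2}{ds}=-\e A^2\cos\Ot,\qquad
\frac{d(A^2\sin\Ot)}{ds}=2A^2\cos\Ot ,
\end{equation}
and $R^2=A^2(p-\Delta\cos\Ot)/\kappa$. The uniformity of all our estimates comes from the following lemma, in which no parameter appears.

\begin{lem}\label{eps}
We have $0<\e\le2/s$, and the total variation of $\e$ on $[s,\infty)$ is at most $6/s$.
\end{lem}

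\begin{proof}
The function $\kappa^2/y^2=(g^2-\lambda/y^2)^2-\Delta^2/y^2$ is increasing. Hence
\[
s\le\frac\kappa y(\sinh r-\sinh r_0)\le\kappa\tanh r .
\]
By \eqref{dp}, $p'\le2g^2\sinh r$ and $\kappa^2\ge2\Delta(p-\Delta)\ge2\Delta g^2(y-y_0)$. Therefore
\[
\e s\le\frac{\sinh r\,(\sinh r-\sinh r_0)}{y(y-y_0)}\le\frac{y^2-y_0^2}{y(y-y_0)}\le2 .
\]
Next, $\e/\sinh r=\Delta(g^2+\lambda/y^2)/\kappa^3$ is decreasing. So $d\e/ds\le\e\coth r/\kappa\le\e/s\le2/s^2$. As $\e\to0$, the total variation equals $\e(s)+2\int_s^\infty(d\e/ds)_+\,ds$, which is at most $6/s$.
\end{proof}

\begin{prop}\label{weyl}
If $0<\lambda_1<\lambda_2\le g^2+\Delta$, then
\[
\Big|F(\lambda_2-\tfrac12)-F(\lambda_1-\tfrac12)-\int_{\lambda_1}^{\lambda_2}\D\,d\lambda\Big|\le1+\frac{12}{\pi^2}<\frac94 .
\]
\end{prop}

\begin{proof}
Consider the curve $\Ot=\pi+2s$ for $0<s\le\frac\pi2$. On it $\sin\Ot\le0$, so by \eqref{LG} it is an upper barrier. In the $(r,\Omega)$ plane it starts at $(r_0,\pi)$. Together with \eqref{strip}, this gives $0\le\Ot\le2\pi$ at $s_1:=\frac\pi2$, that is, $|\Ot-2s|\le\pi$ there.

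By \eqref{LG}, $\e\sin\Ot\,ds=-\frac12\e\,d(\cos\Ot)-\frac12\e^2\sin^2\Ot\,ds$. Integrating by parts and using Lemma \ref{eps},
\[
\Big|\int_{s_1}^\infty\e\sin\Ot\,ds\Big|\le\frac1{s_1}+\frac3{s_1}+\frac2{s_1}=\frac{12}\pi .
\]
Hence $|\lim_{r\to\infty}(\Omega-2s)|\le\pi+12/\pi$ for each $\lambda$.

Extend $\kappa$ by zero to $r\le r_0$. It is absolutely continuous in $\lambda$, with $\partial_\lambda\kappa=-p/(\kappa y)$ for $r>r_0$. By Tonelli's theorem, $\lim_{r\to\infty}(s|_{\lambda_1}-s|_{\lambda_2})=\pi\int_{\lambda_1}^{\lambda_2}(\D-\frac12)\,d\lambda$. Now insert both facts in \eqref{F}.
\end{proof}

A bounded error is enough to show that a rule fails. To show that a rule holds we need a sharp upper bound on the derivative.

\begin{prop}\label{deriv}
Let $S>4$ and $0<\lambda\le g^2$. Let $r_S$ be the point where $s=S$, put $d:=p(r_S)-\Delta$, and suppose that $h:=r_S-r_0\le1$. Then, with $C_S$ depending only on $S$,
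\[
\frac{dF}{dx}\le\frac12+\frac{1}{\pi(1-4/S)}\Big(\int_{r_S}^\infty\frac p\kappa\,\frac{dr}y+\frac{C_S}d\Big).
\]
\end{prop}

\begin{proof}
We estimate the integral in \eqref{Fprime} in three zones. A subscript $S$ denotes the value at $r_S$, and $M:=\sup_{s\ge S}A^2$.

\emph{The zone $r\ge r_S$.} By \eqref{LG}, $dA^2=-\frac12\e\,d(A^2\sin\Ot)$. Integration by parts and Lemma \ref{eps} give $|A^2-1|\le4M/S$. Hence $M\le(1-4/S)^{-1}$. Furthermore,
\[
R^2\frac{dr}y=A^2\frac p\kappa\frac{dr}y-\frac{\Delta}{2\kappa^2y}\,d(A^2\sin\Ot).
\]
The function $\Delta/(\kappa^2y)$ decreases to zero and is at most $1/d$. So this zone contributes at most $M\big(\int_{r_S}^\infty\frac p\kappa\frac{dr}y+\frac1d\big)$.

\emph{The zone $\max(0,r_0-h)\le r\le r_S$.} We first show that $\kappa_Sh\le12S$. We have $y^2-y_0^2=\sinh(r-r_0)\sinh(r+r_0)$. At $r_0+\frac h2$ this is at least $(2\cosh\frac12)^{-2}>\frac16$ times its value at $r_S$. By \eqref{fact}, $\kappa^2=g^4(y^2-\eta^2)(y^2-\bar\eta^2)/y^2$, where $\bar\eta<\eta\le y_0$. Hence $\kappa(r_0+\frac h2)\ge\kappa_S/6$, and $S\ge\kappa_Sh/12$.

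Let $G:=(p_S+\Delta)X^2+(p_S-\Delta)Z^2$. Then $G\ge dR^2$, $G\ge2\kappa_S|XZ|$ and $G(r_S)\le\kappa_SM$. On $[r_0,r_S]$, \eqref{XZ} gives
\[
|G'|=4\Delta(p_S-p)|XZ|\le\kappa_SG .
\]
So on this interval $R^2\le e^{12S}\kappa_SM/d$ and $|XZ|\le\frac12e^{12S}M$. By \eqref{pruefer} and \eqref{strip}, $R$ is nondecreasing on $[0,r_0]$, so the bound on $R^2$ holds there too. The zone has length at most $2h$ and contributes at most $24Se^{12S}M/d$.

\emph{The zone $0\le r\le r_0-h$, if $r_0>h$.} On $[0,r_0]$ we have $0\le p\le\Delta$, so
\[
(XZ)'=(p+\Delta)X^2+(\Delta-p)Z^2\ge(\Delta-p)R^2 .
\]
As $XZ=0$ at $r=0$, we get $\int_0^{r_0}(\Delta-p)R^2\,dr\le\frac12e^{12S}M$. By \eqref{dp}, in this zone
\[
\frac d{\Delta-p}\le\frac{2\big(\cosh(r_0+h)-\cosh r_0\big)}{\cosh r_0-\cosh(r_0-h)}
=\frac{2\sinh(r_0+\frac h2)}{\sinh(r_0-\frac h2)}\le\frac{2\sinh\frac{3h}2}{\sinh\frac h2}<10 .
\]
So it contributes at most $5e^{12S}M/d$.
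\end{proof}

\subsection{Proof of the main theorem}\label{sM}

Let $K(\beta):=\int_0^{\pi/2}(1-\beta^2\sin^2t)^{-1/2}dt$. For $j=1,2$ define $\beta_j\in(0,1)$ and $B_j$ by
\begin{equation}\label{thr}
\frac12+\frac{\beta_jK(\beta_j)}\pi=1+\frac1j,\qquad B_j(\Delta):=\frac{j^2(\log\Delta)^2}{8\pi^2}.
\end{equation}
The number $1+1/j$ is the largest mean density of levels that $(\mathrm R_j)$ permits.

We first estimate $\D$. Put $f:=\sqrt{\Delta/(2(p-\Delta))}$ for $r>r_0$. From $p^2/\kappa^2=1+\Delta^2/\kappa^2$ and $p^2/(p+\Delta)\ge\Delta/2$ we get
\begin{equation}\label{f}
\max(1,f)\le p/\kappa\le1+f .
\end{equation}
Put $L(\eta):=\log\big((1+\sqrt\eta)^2/|1-\eta|\big)$. The substitution $y\mapsto1/y$ gives
\begin{equation}\label{ints}
\int_{y_0}^\infty\frac{dy}{y\sqrt{(y-1)(y-\eta)}}=\frac{L}{\sqrt\eta},\qquad
\int_\eta^\infty\frac{dy}{y^2\sqrt{(y-1)(y-\eta)}}=\frac{(1+\eta)L}{2\eta^{3/2}}-\frac1\eta\ge\frac{L-1}\eta ,
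\end{equation}
where $\eta>1$ in the second formula.

\begin{lem}\label{dens}
Let $0<\lambda\le g^2+\Delta$.
\begin{itemize}
\item[\emph{(a)}] $\D(\lambda)\le1+\frac1{2\pi}\big(4+\log_+\frac\Delta{|\lambda-\lambda_*|}\big)$.
\item[\emph{(b)}] If $\beta\ge1$ and $\lambda>\lambda_*$, then $1<\eta\le1+(\lambda-\lambda_*)/\Delta$ and
\[
\D(\lambda)\ge\frac12+\frac{\log\frac{4\Delta}{\lambda-\lambda_*}-1}{2\pi\sqrt{2\beta\eta-1}}+\frac1\pi\int_{r_0}^\infty(1-f)_+\frac{dr}y .
\]
\item[\emph{(c)}] If $\beta<1$, then $\D(\lambda)\le\frac12+\beta K(\beta)/\pi$. If in addition $\beta\to\beta_\infty\in(0,1]$ and $\lambda/\Delta\to0$, then $\liminf\D(\lambda)\ge\frac12+\beta_\infty K(\beta_\infty)/\pi$, where $K(1)=\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $f^2\le1/(2\beta(y-\eta))$ by \eqref{fact}, and $dr\le dy/\sqrt{2(y-1)}$. With $\theta:=1/(\beta\eta)\le1$, formulas \eqref{f} and \eqref{ints} give $\D\le1+\sqrt\theta\,L/2\pi$. If $\eta\notin[\frac12,2]$, then $L<2$. If $\eta\in[\frac12,2]$, then \eqref{fact} gives $|\lambda-\lambda_*|\le3\Delta|\eta-1|/\theta$, so $L\le\log\frac{18\Delta}{\theta|\lambda-\lambda_*|}$. Now use $\log18+\sqrt\theta\log\frac1\theta<4$.

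(b) The bounds on $\eta$ follow from \eqref{fact}, and they give $L\ge\log\frac{4\Delta}{\lambda-\lambda_*}$. For $y\ge\eta$ we have
\[
f^{-2}\le2(2\beta-1/\eta)(y-\eta),\qquad y\sqrt{y^2-1}\le y^2\sqrt{2(y-1)/\eta}.
\]
By \eqref{ints}, $\int_{r_0}^\infty f\,dr/y\ge(L-1)/(2\sqrt{2\beta\eta-1})$. Now use $p/\kappa\ge f+(1-f)_+$.

(c) Here $\eta>1$. Take $w:=p/\Delta$ as the variable of integration, and let $\ell:=\lambda/\Delta$. Since $yp'=\sqrt{(y^2-1)(p^2+4g^2\lambda)}$,
\[
\D=\frac12+\frac1\pi\int_1^\infty\frac{w\,dw}{\sqrt{(w^2-1)(y^2-1)(w^2+4\beta\ell)}},\qquad y=\frac{w+\sqrt{w^2+4\beta\ell}}{2\beta}.
\]
The integrand decreases with $\ell$, and at $\ell=0$ the integral equals $\beta K(\beta)$. This proves the upper bound. The lower bound is Fatou's lemma.
\end{proof}

In the next two propositions $j\in\{1,2\}$, and $\delta>0$ is so small that $\beta_j+\delta<1$.

\begin{prop}\label{fail}
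If $\Delta$ is large enough and $\beta_j+\delta\le\beta\le(1-\delta)B_j(\Delta)$, then in each parity sector $(\mathrm R_j)$ fails for some $n\ge0$.
\end{prop}

\begin{proof}
Choose $\gamma>1+1/j$ smaller than both $\frac12+(\beta_j+\delta)K(\beta_j+\delta)/\pi$ and $1+1/(j\sqrt{1-\delta})$. Choose an even integer $T$ with $(\gamma-1-1/j)T>4$, and let $\lambda_0:=\max(0,\lambda_*)$. We claim that $\D\ge\gamma$ on $(\lambda_0,\lambda_0+T+1]$ for large $\Delta$.

If not, there is a sequence of counterexamples $(\Delta,\beta,\lambda)$ with $\Delta\to\infty$. After passing to a subsequence, we are in one of three cases.
\begin{itemize}
\item We have $\beta<1$ throughout, and $\beta$ converges. Then $\lambda/\Delta\to0$, and Lemma \ref{dens}(c) gives $\liminf\D>\gamma$.
\item We have $\beta\ge1$, and $\beta$ is bounded. Then Lemma \ref{dens}(b) gives $\D\to\infty$.
\item We have $\beta\to\infty$. Then $\eta\to1$, and $f\to0$ for each $y>1$. So the last term in Lemma \ref{dens}(b) tends to $\frac12$. The middle term is at least $(1-o(1))\log\Delta/(2\pi\sqrt{2\beta})\ge(1-o(1))/(j\sqrt{1-\delta})$. Again $\liminf\D>\gamma$.
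\end{itemize}
Each case is a contradiction, and the claim follows.

Let $n$ be the least integer with $n+\frac12>\lambda_0$. By Proposition \ref{weyl} and \eqref{count}, the interval $[n,n+T)$ contains at least $\gamma T-\frac{13}4>(1+1/j)T$ levels. One of its $T/j$ consecutive blocks of length $j$ therefore contains more than $j+1$ levels.
\end{proof}

\begin{prop}\label{hold}
If $\Delta$ is large enough, and either $\beta\le\beta_j-\delta$ or $\beta\ge(1+\delta)B_j(\Delta)$, then in each parity sector $(\mathrm R_j)$ holds for all $n\ge0$.
\end{prop}

\begin{proof}
By Proposition \ref{cone} we may assume $n+\frac12<g^2-\Delta/4$, and in particular $\beta>\frac14$. For $\Delta\ge8$, every $x\in[n,n+j]$ then has $0<\lambda\le g^2$. By \eqref{count} it suffices to show that $dF/dx\le1+1/j$ for $0<\lambda\le g^2$.

Fix $S>4$, and consider any sequence of admissible $(\Delta,\beta,\lambda)$ with $\Delta\to\infty$. We may assume that one of the two alternatives holds along the whole sequence. We use the notation of Proposition \ref{deriv}.

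By \eqref{dp}, $\kappa\ge p-\Delta\ge\frac12g^2(r-r_0)^2$. Hence $S\ge g^2h^3/6$, and $h\to0$. We claim that $d\to\infty$. Indeed,
\[
d\ge g^2\big(h\sinh r_0+\tfrac12h^2\big),\qquad S\le\kappa_Sh=h\sqrt{d(2\Delta+d)} .
\]
Suppose that $d$ is bounded along a subsequence, so that $S=O(h\sqrt\Delta)$. Under the first alternative, $y_0>1/\beta$ gives $g^2\sinh r_0\ge\Delta\sqrt{1-\beta_j^2}$, and so $h=O(1/\Delta)$. Under the second, $h=O(1/g)$ and $\beta\to\infty$. In both cases $h\sqrt\Delta\to0$, which is impossible because $S$ is fixed.

Proposition \ref{deriv} now yields
\begin{equation}\label{limsup}
\limsup\frac{dF}{dx}\le\frac12+\frac{\limsup J}{1-4/S},\qquad J:=\frac1\pi\int_{r_S}^\infty\frac p\kappa\frac{dr}y .
\end{equation}
Under the first alternative, Lemma \ref{dens}(c) gives $J\le(\beta_j-\delta)K(\beta_j-\delta)/\pi<\frac12+\frac1j$.

Under the second, we use $y+\bar\eta\ge(1-1/\beta)(y+\eta)$ and $y^2-\eta^2\ge\sinh^2(r-r_0)$ in \eqref{fact}. This gives
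\[
\frac fy\le\frac1{\sqrt{2(\beta-1)}\,\sinh(r-r_0)} .
\]
Once $d\ge1$, we also have $f\le\sqrt{\Delta/2}$ for $r\ge r_S$. Use the latter bound for $r-r_0\le1/g$ and the former beyond. With \eqref{f} we obtain
\[
J\le\frac12+\frac1{\pi\sqrt{2\beta}}+\frac{\log(1+2g)}{\pi\sqrt{2(\beta-1)}}
=\frac12+\frac{\log\Delta}{2\pi\sqrt{2\beta}}+o(1)\le\frac12+\frac1{j\sqrt{1+\delta}}+o(1).
\]

In both cases $\limsup J$ is bounded by a constant below $\frac12+\frac1j$ that depends only on $j$ and $\delta$. For $S$ large enough, the right side of \eqref{limsup} is therefore less than $1+1/j$. As the sequence was arbitrary, the proposition follows.
\end{proof}

The preceding propositions combine into our main theorem.

\begin{thm}\label{main}
Let $g,\Delta>0$, and fix either parity. Let $\D$ be given by \eqref{D}, and $\beta_j$ and $B_j$ by \eqref{thr}.
\begin{itemize}
\item[\emph{(a)}] For all $0\le x<x'$,
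\[
\Big|\#\{k:\ x\le x_k^\pm<x'\}-\int_{x+1/2}^{x'+1/2}\D(\lambda)\,d\lambda\Big|<5 .
\]
\item[\emph{(b)}] For all $g$ and all $n\ge0$ we have $\nu_n\le\frac1{2\pi}\log_+\Delta+7$. If $g^2=\Delta$, then $\nu_0\ge\frac1{2\pi}\log\Delta-3$.
\item[\emph{(c)}] Rule $(\mathrm R_0)$ always holds. Rules $(\mathrm R_1)$ and $(\mathrm R_2)$ hold at every $n\ge0$ with $n\ge g^2-\frac\Delta4-\frac12$. In particular, Braak's conjecture is true whenever $g^2\le\frac\Delta4+\frac12$.
\item[\emph{(d)}] For every $\delta>0$ there is a $\Delta_\delta$ such that, for $\Delta\ge\Delta_\delta$ and $j=1,2$, rule $(\mathrm R_j)$
\[
\begin{array}{ll}
\text{holds for all }n\ge0 &\text{if}\quad g^2/\Delta\le\beta_j-\delta\quad\text{or}\quad g^2/\Delta\ge(1+\delta)B_j(\Delta),\\[3pt]
\text{fails for some }n\ge0 &\text{if}\quad \beta_j+\delta\le g^2/\Delta\le(1-\delta)B_j(\Delta).
\end{array}
\]
\end{itemize}
\end{thm}

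\begin{proof}
(a) Split the interval at $\lambda=g^2+\Delta$. The increment of $F_\pm$ differs from the integral of $\D$ by less than $\frac94$ on the lower part, by Proposition \ref{weyl}. It differs by less than $1$ on the upper part, by Proposition \ref{high}. The ceilings in \eqref{count} add less than $1$.

(b) By Lemma \ref{dens}(a) and $\int_{\mathbb R}\log_+(1/|t|)\,dt=2$, the integral of $\D$ over a unit interval is less than $2+\frac1{2\pi}\log_+\Delta$. Now (a) gives the upper bound.

The lower bound is trivial for $\Delta<2$. Let $g^2=\Delta\ge2$ and $\frac12\le\lambda\le\frac32$. Then $\lambda_*=0$ and $\sqrt{2\eta-1}\le\eta\le1+\frac3{2\Delta}$. Lemma \ref{dens}(b) gives
\[
\D\ge\frac12+\frac1{2\pi}\Big(\log\frac{8\Delta}3-1\Big)\Big(1-\frac3{2\Delta}\Big)\ge\frac12+\frac{\log\Delta-1}{2\pi}.
\]
By Proposition \ref{weyl} and \eqref{count}, $\nu_0\ge\frac12+\frac{\log\Delta-1}{2\pi}-\frac{13}4\ge\frac1{2\pi}\log\Delta-3$.

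(c) This is Remark \ref{gap} together with Proposition \ref{cone}.

(d) It suffices to treat small $\delta$, and then this is Propositions \ref{fail} and \ref{hold}.
\end{proof}

We add two comments. First, $\beta_2<\beta_1$ and $B_1<B_2$. So the case $j=2$ of part (d) describes the range of validity of Braak's conjecture as a whole. Second, part (c) is of the same kind as the sufficient threshold in \cite{BL}. We have not optimized its constant, since it serves only as an ingredient of part (d).

\section{Some numerical values}\label{s3}

No computer calculation enters the proofs. The expansion of $K$ near $\beta=1$ gives
\[
\beta_2\approx0.986,\qquad\beta_1\approx0.9994 .
\]
The superradiant transition of the ground state occurs at $\beta=\frac12$. For large $\Delta$, the conjecture thus survives until $g^2$ is almost twice its critical value. The singular energy $x=g^2-\Delta$ reaches the first of Braak's intervals only at $\beta=1$, so the rules break down shortly before it arrives.

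The explicit constants also certify individual examples. Take $g=10^3$ and $\Delta=10^6$. Lemma \ref{dens}(b) gives $\D>2.38$ on $[\frac12,\frac{21}2]$. By Proposition \ref{weyl}, $F_\pm(10)-F_\pm(0)>21.5$. Each parity sector therefore has at least $21$ levels in $[0,10)$, whereas $(\mathrm R_1)$ would allow $20$ and $(\mathrm R_2)$ only $15$.

\section{Summary and Outlook}\label{s4}

\subsection{Summary}

We have represented the levels of the Rabi model as the integer values of a monotone Pr\"ufer phase, and the number of levels below an integer as a winding number on a compact cylinder. Barriers show that the increments of the phase stay within an absolute constant of the integral of an explicit density. This gives the optimal replacement $\frac1{2\pi}\log\Delta+O(1)$ for the number $2$ in Braak's conjecture. A sharp bound on the derivative of the phase then locates both boundaries of the region in which the conjecture is false.

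\subsection{Outlook}

Part (d) of Theorem \ref{main} is asymptotic. It does not decide the conjecture in the $\delta$-neighborhoods of the two boundaries, where the answer should depend on the position of the levels relative to the integers. Nor does it give the smallest $\Delta$ for which a rule fails. Proposition \ref{wind} reduces both questions to the single function $\omega$, which seems well suited to validated numerics.

It would also be desirable to treat the asymmetric Rabi model. There the parity symmetry is lost, and one would have to work on the whole imaginary axis, with a boundary condition that couples its two ends.

\end{document}
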